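\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ar}{\mathcal A}
\newcommand{\bk}{\operatorname{bk}}

\title{Asymptotic number and area distribution\\ of polyominoes counted by perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{Mathematics Subject Classifications: 05A16, 05B50, 82B41}

\begin{abstract}
A polyomino may have any number of holes, whose boundaries count towards its perimeter. The number $Q_m$ of polyominoes of half-perimeter $m$ grows faster than exponentially, and only the leading term of $\log Q_m$ has been known. We prove an explicit asymptotic formula for $Q_m$ itself, with relative error tending to zero. We do the same for self-avoiding polygons with an unrestricted number of punctures. No unproved assumption is used. In both models $Q_m^{1/m}\sim\sqrt{2m/e}/\log m$, and the perimeter generating function is not D-finite.

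We also show that the typical object is a square of side about $m/\log m$ with rounded corners, containing a dilute gas of small holes, and that its area is asymptotically Gaussian. Finally we locate the phase boundary of the perimeter and area generating function near $q=1$.
\end{abstract}

\section{Introduction}

The enumeration of polyominoes is a classical problem of combinatorics. In statistical mechanics the same objects describe percolation clusters, branched polymers and vesicles with holes. Counted by area, they grow exponentially. Counted by perimeter, they behave quite differently: there are so many ways to place holes that the generating function has zero radius of convergence \cite{GJO}.

Richard, Jensen and Guttmann \cite{RJG} studied self-avoiding polygons with a fixed number of punctures, as a route to the detailed asymptotics and the phase diagram of polyominoes. They singled out the case of an unbounded number of punctures as a major open question. In this work we determine the asymptotic number, the area law and the shape in that case, both for punctured polygons and for all polyominoes.

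An exact answer may seem surprising, since polygons without punctures are unsolved. It is possible because the holes inflate the outer boundary, and drive it to zero temperature as $m$ grows. The difficulty lies in the precision required. A quantity of order $m\log m$ must be found up to an error $o(1)$. At this accuracy the fluctuations of the boundary, its self-avoidance and its interaction with the holes all contribute.

Section 2 defines the models and reviews earlier work, and section 3 states the results. Section 4 treats the holes. Section 5 evaluates the partition function of a quarter of the outer boundary, and section 6 assembles the four quarters. We close with a discussion. Two auxiliary calculations are placed in the appendix.

\section{Punctured polygons and polyominoes}

A \emph{polyomino} is a finite edge-connected set of cells of the square lattice, considered up to translation. Its \emph{perimeter} is the number of edges separating one of its cells from a cell outside it. Its \emph{holes} are the finite edge-connected components of its complement. Each hole is edge-connected and has edge-connected complement, and so does the polyomino with its holes filled in. Hence each of these sets is bounded by a self-avoiding polygon. We call the boundary $\Gamma$ of the filled polyomino the \emph{outer polygon}. A \emph{punctured polygon} is a polyomino for which all these polygons are vertex-disjoint.

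We treat both models together, setting $\kappa=0$ for punctured polygons and $\kappa=1$ for polyominoes. Let $Q_m=Q_m^{(\kappa)}$ be the number of objects of half-perimeter $m$. Let $\mathcal Q(z,q)$ be their generating function by half-perimeter and area. Let $\mathcal P(z)=z^2+2z^3+7z^4+\cdots$ count polygons without holes by half-perimeter.

A fixed number of punctures does not change the exponential growth rate of polygons \cite{GJWE}. Its effect on the area moments was found in \cite{RJG}, under an assumption about unpunctured polygons. For an unrestricted number of holes, Guttmann, Jensen and Owczarek \cite{GJO} proved that
\[
\log Q_m\sim \tfrac12\, m\log m .
\]
(This is $N^{N/4+o(N)}$ in terms of the full perimeter $N=2m$, and the exponent $m/4$ quoted in \cite{RJG} has to be read in this way.) A coefficientwise upper bound is given in \cite{RJG}, where it is also reported that series analysis was inconclusive. We know of no sharper result.

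Our approach borrows from work on inflated polygons and droplets. Polygons with a fixed area weight $q>1$ were analysed by Prellberg and Owczarek \cite{PO}. Weak inflation was studied for convex and column-convex polygons by Mitra, Menon and Rajesh \cite{MMR}. The Wulff construction, and the analysis of its fluctuations by a position-dependent tilt, are developed for the Ising model at fixed temperature in \cite{DKS,DH}. Here temperature and pressure tend to zero together, and the partition function is needed up to a factor $1+o(1)$. The curve which rounds the corners is the limit shape of integer partitions \cite{Ve}.

We shall use the following description of the holes. A \emph{cluster} is a connected union of filled polygons with disjoint interiors and no common edges, whose boundaries contain no cycle other than the polygons themselves. For $\kappa=0$ only single polygons count as clusters. A cluster is \emph{admissible} for $\Gamma$ if it lies in the filled polygon $\Gamma$ and meets $\Gamma$ in at most $\kappa$ points.

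\begin{lem}\label{lem:cl}
The objects with outer polygon $\Gamma$ correspond bijectively to families of pairwise disjoint admissible clusters.
\end{lem}

\begin{proof}
For $\kappa=0$ this is the definition. For $\kappa=1$, remove from the interior of $\Gamma$ the interiors of $g$ non-overlapping polygons, no two of the $g+1$ polygons having a common edge. The bounded faces of the graph formed by all these polygons are the $g$ holes and the edge-connected components of the remaining cells. By Euler's formula, there is one such component exactly when the graph has cycle rank $g+1$. This means that it has no cycles besides the $g+1$ polygons. That in turn holds exactly when each connected component of the union of the closed holes is a cluster meeting $\Gamma$ at most once.
\end{proof}

\section{Asymptotic behaviour in the fixed perimeter ensemble}

For small $y>0$ put $M=\log(1/y)$ and $V=M^2-2\pi^2/3$, and define
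\begin{align}
p(y)&=y^2+2y^3+\left(\tfrac52+2\kappa\right)y^4,\label{eq:p}\\
\Phi(y)&=\frac{V}{y^2}-\frac{2V-4M-8}{y}+\left(\tfrac32-2\kappa\right)V-2M-2-4\kappa.\label{eq:Phi}
\end{align}
For large $m$, let $x=x_m$ be the unique small solution of
\begin{equation}\label{eq:x}
-x\,\Phi'(x)=m,\qquad\text{and put}\qquad L=\log(1/x).
\end{equation}
Thus $m\sim2L^2/x^2$ and $x\sim\log m/\sqrt{2m}$.

\begin{theorem}\label{th:count}
For punctured polygons $(\kappa=0)$ and for polyominoes $(\kappa=1)$,
\[
Q_m\sim\frac{x^{3-m}\,e^{-\Phi(x)}}{2\,(2\pi)^{3/2}\,L}\qquad(m\to\infty).
\]
\end{theorem}

\noindent{\bf Remarks.} {\it i)} In particular
\[
Q_m=\left(\frac{(2+o(1))\,m}{e\log^2m}\right)^{m/2},\qquad
\frac{Q^{(1)}_m}{Q^{(0)}_m}\sim\exp\left(2L^2-\frac{4\pi^2}{3}+4\right).
\]
{\it ii)} The sequence $(Q_m/m!^{\,s})^{1/m}$ tends to infinity for $s<1/2$ and to zero for $s\ge1/2$. So no normalisation by a power of a factorial gives a finite positive radius of convergence. By the Perron--Kreuser theorem (see \cite{MS}), a P-recursive sequence $(a_m)$ which is not eventually zero satisfies $0<\limsup|a_m/m!^{\,s}|^{1/m}<\infty$ for some rational $s$. Hence $\sum_mQ_mz^m$ is not D-finite.\\
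{\it iii)} By Laplace's method, the theorem is equivalent to
\[
Q_m\sim\frac1{4\pi^2}\int_0^{y_0}p(y)\,e^{-\Phi(y)}\,y^{-m-1}\,dy
\]
for any small $y_0>0$. This is the form suggested by Langer's droplet theory \cite{La} with Voloshin's prefactor \cite{Vo}. We make no use of that theory.

\begin{theorem}\label{th:area}
In either model, choose an object of half-perimeter $m$ uniformly at random. Let $X_m$ be its area, let $w\times h$ be its bounding box, and put $\ell=(L-4\sqrt x-2Lx)/x^2$. Then
\[
\left(x(w-\ell),\ x(h-\ell),\ \frac{x^3}{L}\Big(X_m-\frac{\Phi(x)}{p(x)}\Big)\right)
\stackrel{d}{\longrightarrow}(N_1,\,N_2,\,N_1+N_2),
\]
where $N_1,N_2$ are independent standard normal variables. With probability tending to one, every hole has perimeter at most $8$, and the outer polygon lies within distance $O(x^{-7/4})$ of the curve
\[
e^{x^2(|X|-w/2)}+e^{x^2(|Y|-h/2)}=1,
\]
in coordinates centred at the middle of the box.
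\end{theorem}

\noindent{\bf Remark.} The side is thus asymptotic to $m/\log m$, and the corners are rounded on the scale $x^{-2}\sim 2m/\log^2m$. The area is asymptotic to $m^2/\log^2m$, with Gaussian fluctuations on the scale $2m^{3/2}/\log^2m$. For a fixed number of punctures, by contrast, the area is expected to be of order $m^{3/2}$ and not concentrated \cite{RJG}.

\begin{theorem}\label{th:phase}
In either model, the radius of convergence $z_c(q)$ of $\mathcal Q(\cdot,q)$ satisfies
\[
z_c(q)=\sqrt{1-q}-(1-q)+O\big((1-q)^{3/2}\big)\qquad(q\nearrow1).
\]
\end{theorem}

Unless stated otherwise, limits are taken as $m\to\infty$, that is, as $x\to0$. Estimates are uniform in the stated ranges, and $c,C$ denote positive constants which may change from line to line. We write
\[
\sigma=2L/x,\qquad S(y)=mM-\Phi(y),\qquad \Omega=e^{S(x)} .
\]
As a function of $M$, $S$ is stationary at $L$, and its second derivative is $-(4+o(1))M^2/y^2$ as $y\to0$. Hence, for all small $y$,
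\begin{equation}\label{eq:S}
S(x)-S(y)\ge c\,\max\{L^2x^{-2},M^2y^{-2}\}\,\min\{1,(M-L)^2\}.
\end{equation}

\section{The gas of holes}

Let $\Gamma$ be a polygon with perimeter $n$, area $A$ and bounding box $w\times h$. Let $N_\Gamma(k)$ be the number of families in Lemma~\ref{lem:cl} with total half-perimeter $k$, so that $Q_m=\sum_\Gamma N_\Gamma(m-n/2)$. Call a cluster \emph{small} if its half-perimeter is at most $4$. Let $Z_\Gamma(y)$ be the half-perimeter generating polynomial of families of small clusters. Let $B=O(n)$ be the number of cells inside $\Gamma$ which are not admissible as a unit hole.

\begin{lem}\label{lem:gas}
For all $\Gamma$, all $k$ and all sufficiently small $y>0$,
\begin{align}
N_\Gamma(k)&\le y^{-k}\exp\big(A(y^2+Cy^3)\big),\label{eq:crude}\\
\log Z_\Gamma(y)&=p(y)A-y^2B+O(ny^3+Ay^5).\label{eq:Z}
\end{align}
If $y\asymp x$, $n\asymp L/x^2$ and $A\asymp L^2/x^4$, then the error term in \eqref{eq:Z} is $o(1)$, and
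\begin{align}
|Z_\Gamma(ye^{i\varphi})|&\le Z_\Gamma(y)\big(e^{-c\sigma^2\varphi^2}+e^{-1/x}\big)\qquad(|\varphi|\le\pi),\label{eq:char}\\
N_\Gamma(k)&\le C\sigma^{-1}y^{-k}Z_\Gamma(y).\label{eq:N}
\end{align}
The number of families containing a cluster which is not small obeys \eqref{eq:N} with an extra factor $xL^2$.
\end{lem}

\begin{proof}
Up to translation there are at most $C^s$ clusters of half-perimeter $s$, since their boundaries are connected graphs with $2s$ edges. Each has at most $A$ positions. Ignoring disjointness gives \eqref{eq:crude}.

The small clusters form a polymer model with finitely many shapes. By the convergence of the cluster expansion \cite{KP}, there is a disc $|y|\le y_1$, independent of $\Gamma$, on which $Z_\Gamma\ne0$ and $|\log Z_\Gamma|\le CA$. So $\log Z_\Gamma=\sum_{j\ge2}c_jy^j$ with $|c_j|\le CAy_1^{-j}$. There are $1$, $2$ and $7+2\kappa$ shapes of half-perimeter $2$, $3$ and $4$, and a cell meets nine of its translates. Hence
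\[
c_2=A-B,\qquad c_3=2A+O(n),\qquad c_4=\big(7+2\kappa-\tfrac92\big)A+O(n),
\]
which gives \eqref{eq:Z}. Moreover,
\[
\log\frac{|Z_\Gamma(ye^{i\varphi})|}{Z_\Gamma(y)}\le-c_2y^2(1-\cos2\varphi)-c_3y^3(1-\cos3\varphi)+CAy^4\varphi^2 .
\]
Use the first term for $|\varphi|\le3\pi/4$ and the second otherwise. This gives \eqref{eq:char}, and Fourier inversion gives $[y^k]Z_\Gamma\le C\sigma^{-1}y^{-k}Z_\Gamma(y)$ for every $k$. Non-empty families of clusters which are not small have total weight at most $e^{CAy^5}-1=O(xL^2)$. Convolving the last two bounds proves the remaining claims.
\end{proof}

This already determines the phase boundary.

\begin{proof}[Proof of Theorem \ref{th:phase}]
Scan the cells inside $\Gamma$ in lexicographic order, skipping those covered by a hole found earlier. At each cell, record either that it belongs to the polyomino, or the shape of the hole which begins there. Together with $\Gamma$, this word determines the polyomino. Therefore, if $\mathcal P(z)<1-q$,
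\[
\mathcal Q(z,q)\le\mathcal P(z)\sum_{N\ge0}\frac{q^N}{(1-\mathcal P(z))^{N+1}}<\infty .
\]
Conversely, the objects with outer polygon $\Gamma$ contribute at least $z^{n/2}q^AZ_\Gamma(z)$. Taking large squares and using \eqref{eq:Z}, we see that $\mathcal Q$ diverges if $z$ is small and $p(z)-Cz^5>-\log q$. Hence $z_c^2+2z_c^3+O(z_c^4)=1-q$, and the claim follows.
\end{proof}

Next we localise the outer polygon roughly. For a large constant $C_0$, call $\Gamma$ \emph{compact} if
\[
\Big|w-\frac L{x^2}\Big|,\ \Big|h-\frac L{x^2}\Big|\le\frac{C_0\sqrt L}{x^2},\qquad
n-2w-2h\le\frac{C_0}{x^2},\qquad wh-A\le\frac{C_0L}{x^4}.
\]

\begin{lem}\label{lem:compact}
At most $\Omega e^{-1/x^2}$ objects of half-perimeter $m$ have an outer polygon which is not compact.
\end{lem}

\begin{proof}
We have $m/2\le A\le n^2/16$ and $n\le2m$. Fix $n$ and $A$, put $\Delta=n^2/16-A$, and define a small $y$ by $n/4=M/y^2$. There are at most $3^n$ polygons of perimeter $n$. By \eqref{eq:crude}, the number of objects with these values of $n$ and $A$ is at most
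\[
3^ny^{n/2-m}e^{A(y^2+Cy^3)}\le\exp\big(S(y)-\Delta y^2+CM/y^2\big).
\]
By \eqref{eq:S}, this is less than $\Omega e^{-L/x^2}$ unless $|M-L|\le C/\sqrt L$ and $\Delta\le CL/x^4$. In that case $|n/4-L/x^2|\le C\sqrt L/x^2$. Compactness then follows from the decomposition into non-negative terms
\[
\Delta=\Big[\frac{n^2}{16}-\frac{(w+h)^2}4\Big]+\frac{(w-h)^2}4+(wh-A).
\]
There are only polynomially many pairs $(n,A)$.
\end{proof}

\section{Inflated arcs}

By \eqref{eq:Z}, the holes act on the outer polygon mainly as a pressure. In this section we evaluate the partition function of one quarter of a polygon under pressure. We compare it with a random walk, which is analysed in the diagonal direction.

Here $t$ and $p$ are independent parameters with $t^2\sim x$ and $p\sim x^2$. Put
\[
\eta=x^{0.49},\qquad\tau=\frac{t}{1+3t^2},\qquad E=\frac1\tau,\qquad2\cosh r=E-2,\qquad R=\frac rp ,
\]
so that $r=\log(1/t)-2t+O(t^3)$. Let $W$ be the area of the region $2\cosh X+2\cosh Y\le E$.

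An \emph{arc} is a self-avoiding walk $\gamma$ from $(0,b)$ to $(a,0)$. Its \emph{weight} is $t^{|\gamma|}e^{p\Ar(\gamma)}$, where $|\gamma|$ is its length and $\Ar(\gamma)=\int_\gamma Y\,dX$. Steps to the right and down are \emph{forward}. The others are \emph{backward}, and their number is $\bk(\gamma)$. The \emph{overshoot} of $\gamma$ is $\max\{\max X-a,\ \max Y-b\}$. The arc is \emph{proper} if $X,Y>0$ except at its ends. It is \emph{good} if
\begin{itemize}\itemsep0pt
\item[(G1)] $\bk(\gamma)\le x^{-7/4}$;
\item[(G2)] its overshoot is less than $x^{-7/8}$;
\item[(G3)] its number of corners is within $x^{-7/4}$ of $2/x^2$;
\item[(G4)] it stays within $x^{-7/4}$ of the curve $e^{x^2(X-a)}+e^{x^2(Y-b)}=1$.
\end{itemize}
Finally put $\alpha=a-R$, $\beta=b-R$ and $H=\exp(-W/(4p)+p\alpha\beta)$.

\begin{prop}\label{prop:arc}
Let $|\alpha|,|\beta|\le L^{2/3}/p$, and consider arcs with $\bk(\gamma)\le L^{2/3}/p$.
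\begin{itemize}
\item[\it i)] Those with overshoot at least $\xi\ge0$ have total weight at most
\[
CH\exp\big(C\eta p(\alpha^2+\beta^2)\big)\min\big\{1,\exp(x^{-2/5}-2x^{3/8}\xi)\big\}.
\]
\item[\it ii)] Suppose that $t^2=x+O(x^2)$, $p=x^2+O(x^3)$ and $|\alpha|,|\beta|\le x^{-9/8}$. Then the arcs which are not good have total weight at most $H\exp(-x^{-1/2})$. The good arcs, and also the good proper arcs, have total weight
\[
(1+o(1))\sqrt{\frac p{2\pi}}\;e^{-2L-2}\,H .
\]
\end{itemize}
\end{prop}

The proof occupies the rest of this section.

\subsection{The partition function of walks}

Call $j=X-Y-(a-b)$ the \emph{level} of a point, and put $k=X+Y$. Forward steps raise the level by one and backward steps lower it by one. Every step changes $k$ by $\pm1$. A walk $\omega$ from $(0,b)$ to $(a,0)$ goes from level $-a$ to level $b$, and integration by parts gives
\begin{equation}\label{eq:area}
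\Ar(\omega)=\frac{a^2+b^2}4-\frac{(a-b)^2}2-\frac12\int_\omega j\,dk .
\end{equation}
Accordingly, give a step between the levels $u\pm\frac12$ the weight $\tau e^{-pu\,dk/2}$. Consider all walks, not necessarily self-avoiding, which start at $(0,b)$, end anywhere on level $b$, and stay in the strip $|j|\le R+L^{3/4}/p$. Let $\Xi$ be their total weight and $\Prob$ the associated probability measure. Write $\Prob^*(\mathcal E)$ for the probability that $\mathcal E$ occurs and the walk ends at $(a,0)$.

In either direction, the steps between the levels $u\pm\frac12$ have total weight
\[
s(u)=2\tau\cosh(pu/2),
\]
and $s^2\le\eta$ throughout the strip. Cut the walk at its first visits to the levels $-a+1,\dots,b$. This gives $a+b$ independent \emph{blocks}, followed by an independent final block from level $b$ to itself. Each block has $i$ backward steps with probability at most $(4\eta)^i$. The final block has total weight $1+O(\eta)$. The block from $u-\frac12$ to $u+\frac12$ has total weight $s(u)D_u$, where
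\[
D_u=\frac1{1-s(u-1)^2D_{u-1}} .
\]
This recursion contracts by a factor $O(\eta)$, and $s(u)^2-s(u-1)^2=O(p\eta)$. So $D_u=\mathsf C(s(u)^2)+O(p\eta)$ for $u\ge-a$, where $\mathsf C(z)=1/(1-z\mathsf C(z))$ is the Catalan series.

Put $f=\log(s\,\mathsf C(s^2))$. This function is even and negative, and
\[
2\cosh f=\frac1s,\qquad f'(u)=\frac p2\,\frac{\tanh(pu/2)}{\sqrt{1-4s(u)^2}} .
\]
Thus $f$ is convex and $f''=O(p^2)$. Since $E=4\cosh^2(r/2)$, for $|u-R|\le2L^{2/3}/p$ we have
\begin{equation}\label{eq:f}
f(R)=-\frac r2,\qquad f'(R)=\frac p2,\qquad f'(u)=\frac p2(1+O(\eta)),\qquad f''(u)=O(\eta p^2).
\end{equation}
There are $O(L/p)$ blocks, so the midpoint rule gives
\begin{equation}\label{eq:Xi}
\log\Xi=\int_{-a}^bf(u)\,du+o(1).
\end{equation}

Let $g(a)=pa^2/4+\int_0^af$. By \eqref{eq:f}, $g(a)=g(R)+\frac p2\alpha^2(1+O(\eta))$. In the coordinates $J=X-Y$ and $K=X+Y$, the boundary of the region defining $W$ is $4\cosh(J/2)\cosh(K/2)=E$. Its part with $K>0$ is $K=-2f(J/p)$. The area of the octant $0\le J\le K$ is therefore
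\[
\frac W8=\frac12\int_0^r\big(-2f(J/p)-J\big)\,dJ=-p\,g(R).
\]
Combining this with \eqref{eq:area} and \eqref{eq:Xi}, we find for every set $\mathcal E$ of walks in the strip from $(0,b)$ to $(a,0)$ that
\begin{equation}\label{eq:walks}
\sum_{\omega\in\mathcal E}\tau^{|\omega|}e^{p\Ar(\omega)}
=H\exp\big(O(\eta p(\alpha^2+\beta^2))+o(1)\big)\,\Prob^*(\mathcal E).
\end{equation}
Reversing a walk and exchanging $X$ with $Y$ interchanges $a$ and $b$ and preserves the summand. So every bound below for $\Prob^*$ has a mirror image.

\subsection{Typical walks}

Let $\Delta k$ be the total change in $k$. Multiplying the weights by $e^{\lambda\Delta k}$ replaces $u$ by $u-\delta$ in the step weights, where $\delta=2\lambda/p$. For $|\delta|\le1/p$ the derivation of \eqref{eq:Xi} still applies. So, for the walk up to its first visit to level $j$,
\begin{equation}\label{eq:mgf}
\log\Ex\,e^{\lambda\Delta k}=\int_0^\delta\big(f(a+v)-f(v-j)\big)\,dv+o(1).
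\end{equation}
The same formula with $j=b$ holds for the whole walk.

\medskip\noindent{\it Overshoot.} The convex function $\chi(u)=f(u)-pu/2$ is minimal at $R$. Take $\lambda=x^{3/8}$ and note that $2(Y-b)=\Delta k-(j+a)$. At the first visit to level $j$, \eqref{eq:mgf} and \eqref{eq:f} give
\begin{align*}
\log\Ex\,e^{2\lambda(Y-b)}&=\int_0^\delta\big(\chi(a+v)-\chi(v-j)\big)\,dv+o(1)\\
&\le C\eta p^2\delta(\alpha^2+\delta^2)+o(1)\le\eta p\alpha^2+Cx^{-0.385}.
\end{align*}
The next block is independent, and its length $N$ satisfies $\Ex e^{2\lambda N}\le2$. Apply Markov's inequality, sum over the blocks, and add the mirror image. This yields
\begin{equation}\label{eq:over}
\Prob^*(\text{overshoot}\ge\xi)\le\exp\big(C\eta p(\alpha^2+\beta^2)+x^{-2/5}-2x^{3/8}\xi\big).
\end{equation}

For the rest of this subsection we assume the hypotheses of part {\it ii)}. Note that they imply $\eta p(\alpha^2+\beta^2)\to0$.

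\medskip\noindent{\it Endpoint.} The walk ends at $(a,0)$ exactly when the integer $T=(\Delta k-a+b)/2$ vanishes. Taking $\lambda=\theta\sqrt p/2$ in \eqref{eq:mgf} and using \eqref{eq:f}, we get $\Ex e^{\theta\sqrt p\,T}\to e^{\theta^2/2}$ for every real $\theta$. Each block with $|u|\le1/p$ changes $k$ by $+1$ and by $-1$ with probability at least $1/5$ each. These blocks alone give $|\Ex e^{i\varphi T}|\le e^{-c\varphi^2/p}$ on $[-\pi,\pi]$. By Lemma~\ref{lem:llt} in the appendix,
\begin{equation}\label{eq:end}
\Prob(T=0)\sim\sqrt{p/2\pi}.
\end{equation}

\medskip\noindent{\it Backward steps, corners and shape.} By independence, $\Ex e^{\bk(\omega)}\le e^{C\eta L/p}$. So $\bk(\omega)\le x^{-5/3}$ outside an event of probability $e^{-1/x}$.

Let $\omega^\circ$ be the monotone walk formed by the last steps of the $a+b$ blocks. It is obtained from $\omega$ by deleting $2\bk(\omega)$ steps. Its steps are independent, and the one at $u$ goes right with probability $1/(1+e^{pu})$. Summing these probabilities, its mean position at level $j$ is
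\[
\Big(a-\tfrac1p\log(1+e^{-pj}),\ b-\tfrac1p\log(1+e^{pj})\Big)+O(x^{-3/2}).
\]
This is within $O(x^{-3/2})$ of the curve in (G4). Its mean number of corners is
\[
\sum_u\frac{2e^{pu}}{(1+e^{pu})^2}+O(1)=\frac2{x^2}+O(x^{-3/2}).
\]
By the bounded differences inequality, the positions and the number of corners all lie within $x^{-5/3}$ of their means, outside an event of probability $e^{-1/x}$.

\medskip\noindent{\it Properness.} Let $I=\lfloor x^{-15/8}\rfloor$. Suppose $X\le0$ at some positive time. Then either $\bk(\omega)\ge I/2$, or for some $i\le I$ at least a quarter of the first $i$ steps do not go right. The first event has probability at most $e^{-1/x}$.

Given the past, each of the first $I$ steps goes right with probability $D_u^{-1}(1+e^{pu})^{-1}=1-O(\eta)$. So the second event has probability at most $\sum_{i\ge1}2^i(C\eta)^{i/4}=o(1)$. The blocks with $|u|\le1/p$ are independent of the first $I$ steps. Hence, given those steps, $T=0$ has probability $O(\sqrt p)$. Together with the mirror image, this shows
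\begin{equation}\label{eq:proper}
\Prob^*(X\le0\text{ after the start, or }Y\le0\text{ before the end})=o(\sqrt p).
\end{equation}

\subsection{From walks to arcs}

Given a walk $\omega$ from $(0,b)$ to $(a,0)$, first delete immediate reversals until none is left. Then erase loops in chronological order (see \cite{LL}). The result is an arc $\gamma(\omega)$. Its vertices are vertices of $\omega$, and it arises by deleting at most $2\bk(\omega)$ steps.

Fix an arc $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\bk(\gamma)\le L^{2/3}/p$. Let $\nu_i\le8$ count the oriented unit squares rooted at $\gamma_i$ which avoid $\gamma_0,\dots,\gamma_{i-1}$, and whose last step is not the reverse of the next step of $\gamma$. We claim that, summing over walks in the strip,
\begin{equation}\label{eq:fibre}
\sum_{\omega:\,\gamma(\omega)=\gamma}\tau^{|\omega|}e^{p\Ar(\omega)}
=t^ne^{p\Ar(\gamma)}\exp\Big(t^4\sum_i\nu_i+o(1)\Big).
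\end{equation}

To undo the first operation, lift the walk to the $4$-regular tree. We must insert a closed tree walk at the start, and after each step a closed tree walk which does not return across that step. These insertions leave $\Ar$ unchanged. If the strip is ignored, they contribute a factor $1+O(t^2)$ at the start, and replace $\tau$ by $\tau\mathsf C(3\tau^2)=t$.

To undo the second operation, we must insert at each $\gamma_i$ a possibly empty closed walk without reversals. It has to avoid $\gamma_0,\dots,\gamma_{i-1}$, and its last step must not be the reverse of the next step of $\gamma$. These choices are independent, and $\Ar$ is additive. A closed walk has $\Ar=-\frac12\oint j\,dk$. So in the strip a closed walk of length $l$ has $t^le^{p\Ar}\le\eta^{l/2}$. We use this for $l>20$, and $e^{p\Ar}\le2$ for $l\le20$. The insertions at $\gamma_i$ then have total weight $1+\nu_it^4+O(t^6)$. Since $nt^6\to0$, this proves the upper bound in \eqref{eq:fibre}.

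For the lower bound, keep only insertions of length at most four in both stages. These stay in the strip, and the loss is a factor $1-O(t^6)$ per step. This proves \eqref{eq:fibre}.

Part {\it i)} of the proposition now follows from \eqref{eq:walks}, \eqref{eq:over} and \eqref{eq:fibre}, since $\nu_i\ge0$.

For part {\it ii)}, call a vertex of an arc \emph{regular} if every pair of consecutive levels within ten of its own is joined by exactly one step. Near such a vertex the arc is a single monotone path. A pair of levels joined by several steps is joined by a backward step, so all but $O(\bk(\gamma)+1)$ vertices are regular.

Consider a regular vertex entered by a step to the right. The available squares are the two on its right, in both orientations. If the arc continues to the right, two of these four loops are excluded by their last step. If it turns down, one is excluded. The case of a downward incoming step is symmetric. So $\nu_i=2$ on a straight and $\nu_i=3$ at a corner. For a good arc $n=2R+O(x^{-7/4})$, and therefore
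\[
t^4\sum_i\nu_i=t^4\big(2n+2x^{-2}+O(x^{-7/4})\big)=2L+2+o(1).
\]
By the previous subsection,
\[
\Prob^*(\gamma(\omega)\text{ is not good})\le\exp(-\tfrac32x^{-1/2}).
\]
Part {\it ii)} follows from \eqref{eq:walks}, \eqref{eq:end}, \eqref{eq:proper} and \eqref{eq:fibre}. \qed

\section{Asymptotic number and limit distribution}

Given $y\sim x$, we use section 5 with $t=\sqrt y$ and $p=p(y)$, and write $R(y)$ and $W(y)$. We have $dR/dM\sim L/x^2$. By Lemma~\ref{lem:W} in the appendix,
\begin{equation}\label{eq:WPhi}
\frac{W(y)}{p(y)}+12M+8-4\kappa=\Phi(y)+o(1).
\end{equation}

\subsection{Cutting the outer polygon}

Put $K=\lfloor1/x\rfloor$. A \emph{marking} of a polygon is a choice of a lattice point as origin, such that the midpoint of the bounding box lies in $[-K/2,K/2)^2$. Every polygon has exactly $K^2$ markings.

\begin{lem}\label{lem:cut}
A marked compact polygon can be cut at points $(0,b_1)$, $(a_1,0)$, $(0,-b_2)$, $(-a_2,0)$ into four paths which, after reflection and reversal, are arcs with $O(x^{-2})$ backward steps. Let $\xi$ be the largest distance from one of these points to the corresponding side of the box. Then $\xi=O(x^{-2})$, and one of the arcs has overshoot at least $\xi$.
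\end{lem}

\begin{proof}
Choose a vertex on each side of the box. These vertices divide $\Gamma$ into four paths, each with at most $e=n-2w-2h=O(x^{-2})$ steps in the wrong direction. Take a vertex on the path from the top to the right side, at distances $d_1$ and $d_2$ from the right and top sides. The open rectangle of size $(d_1-e)_+\times(d_2-e)_+$ in the top right corner of the box lies beyond this path, hence outside $\Gamma$. Its area is therefore at most $wh-A=O(L/x^4)$. The same holds at the other corners.

On the vertical axis $d_1\asymp L/x^2$. So the upper two paths meet that axis only within $O(x^{-2})$ of the top side, and similarly for the other three half-axes. Choose one such meeting point on each half-axis. They occur in cyclic order, since otherwise one of the four paths would have more than $e$ wrong steps.

The four resulting arcs have $n/2-(a_1+a_2+b_1+b_2)=O(x^{-2})$ backward steps in total. In particular, a highest vertex of $\Gamma$ lies on one of the two arcs which end at $(0,b_1)$. The same argument applies to the other sides, and gives the last claim.
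\end{proof}

The area $A$ is the sum of the four values of $\Ar$. Write $\mathbf a=(a_1,a_2,b_1,b_2)$ and
\[
\bar w=a_1+a_2,\qquad\bar h=b_1+b_2,\qquad z_1=x(\bar w-2R(x)),\qquad z_2=x(\bar h-2R(x)).
\]
The product of the four factors $H$ is
\begin{equation}\label{eq:H4}
\exp\big(-W/p+p(\bar w-2R)(\bar h-2R)\big).
\end{equation}
Call $\mathbf a$ \emph{central} if $|z_1|,|z_2|\le L$ and $|a_1-a_2|,|b_1-b_2|\le2K$.

\begin{lem}\label{lem:central}
Apart from $o(\Omega x^{10})$ exceptions, every marked object of half-perimeter $m$ has a compact outer polygon, for which $\mathbf a$ is central and all four arcs are good.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:compact} we may assume compactness. Fix $\mathbf a$ and $\xi$, for which there are polynomially many choices. Choose $y$ such that $4R(y)=\bar w+\bar h$. Then $y\sim x$, and all $|\alpha|,|\beta|$ are $O(\sqrt L/p)$. With $d=(\bar w-\bar h)/2$, they are also $O(|d|+K+\xi)$. By \eqref{eq:S},
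\begin{equation}\label{eq:gauss}
S(y)-\tfrac12pd^2\le S(x)-c(z_1^2+z_2^2).
\end{equation}
Lemma~\ref{lem:gas} gives $N_\Gamma(m-n/2)\le Cy^{-m}t^ne^{pA}$. We ignore the mutual avoidance of the arcs and apply Proposition~\ref{prop:arc}\,{\it i)}, together with \eqref{eq:WPhi}, \eqref{eq:H4} and \eqref{eq:gauss}. Since $\eta\to0$ and $\eta pK^2\to0$, the number of objects is at most
\[
\Omega\exp\big(CL-c(z_1^2+z_2^2)+C\eta p\xi^2\big)\min\big\{1,\exp(x^{-2/5}-2x^{3/8}\xi)\big\}.
\]
Now $\xi=O(1/p)$, so $\eta p\xi^2=o(x^{3/8}\xi)$. The terms with $\xi\ge x^{-7/8}$ are therefore negligible. Among the others, so are those with $\max\{|z_1|,|z_2|\}>L$.

In the remaining terms $\mathbf a$ is central, $y=x+O(x^2)$, and all $|\alpha|,|\beta|$ are $O(L/x)$. By Proposition~\ref{prop:arc}\,{\it ii)}, an arc which is not good then costs a factor $\exp(-x^{-1/2})$.
\end{proof}

\subsection{The central terms}

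Fix a central $\mathbf a$. Let $\mathcal G^+_{\mathbf a}$ be the set of quadruples of good arcs which form a self-avoiding polygon. Let $\mathcal G^-_{\mathbf a}$ be the set of quadruples of good proper arcs. Proper arcs lie in different open quadrants, so $\mathcal G^-_{\mathbf a}\subset\mathcal G^+_{\mathbf a}$, and an element of $\mathcal G^-_{\mathbf a}$ is determined by its polygon.

We first compute $B$ for these polygons. By (G1) and (G4), different arcs come close to each other only within $O(x^{-7/4})$ of the cut points. So, apart from the neighbourhoods of $O(x^{-7/4})$ vertices, $\Gamma$ is locally a single monotone path. Consider a monotone path with $n'$ steps and $\zeta$ corners, and the cells on a given side of it. Of these, $n'-\zeta/2+O(1)$ share an edge with the path and $\zeta/2+O(1)$ meet it in a single vertex. No others meet it. Cells of the second kind are admissible exactly when $\kappa=1$. By (G3), $\Gamma$ has $8x^{-2}+O(x^{-7/4})$ corners. Thus
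\[
x^2B=x^2n-4\kappa+o(1)=4L-4\kappa+o(1).
\]

For either set $\mathcal G_{\mathbf a}^\pm$, define
\[
F(y,\epsilon)=\sum_\Gamma y^{n/2}Z_\Gamma(y)\,e^{\epsilon A},\qquad F(y)=F(y,0).
\]
Let $y=x+O(x^2)$ and $\epsilon=O(x^3)$. Apply \eqref{eq:Z}, and Proposition~\ref{prop:arc}\,{\it ii)} with $t=\sqrt y$ and $p=p(y)+\epsilon$. The sum lies between a product over good proper arcs and a product over good arcs. Hence
\begin{equation}\label{eq:Feps}
F(y,\epsilon)\sim\frac{x^4}{4\pi^2}\exp\Big(-12L-8+4\kappa-\frac Wp+p\Big(\bar w-\frac{2r}p\Big)\Big(\bar h-\frac{2r}p\Big)\Big).
\end{equation}
For $\epsilon=0$, by \eqref{eq:WPhi}, this reads
\begin{equation}\label{eq:F}
y^{-m}F(y)\sim\frac{x^4}{4\pi^2}\exp\big(S(y)+p(y)(\bar w-2R(y))(\bar h-2R(y))\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:count}]
Let $Q^\pm_{\mathbf a}$ be the sum of $N_\Gamma(m-n/2)$ over $\mathcal G^\pm_{\mathbf a}$. Choose $y$ as in the proof of Lemma~\ref{lem:central}. Then \eqref{eq:N}, \eqref{eq:gauss} and \eqref{eq:F} give
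\begin{equation}\label{eq:dom}
Q^\pm_{\mathbf a}\le C\,\Omega\,x^4\sigma^{-1}e^{-c(z_1^2+z_2^2)} .
\end{equation}
The objects with a cluster which is not small obey this bound with an extra factor $xL^2$. The number of the others is $[y^m]F(y)$.

Now let $z_1,z_2$ be bounded. Choose a polygon from $\mathcal G_{\mathbf a}^\pm$ and a family of small clusters, with probability proportional to $x$ raised to the total half-perimeter. Let $T$ be this total minus $m$. For $y=xe^{\theta/\sigma}$ with $\theta$ fixed, we have
\[
S(y)=S(x)-\theta^2/2+o(1),\qquad 2R(y)=2R(x)-(\theta+o(1))/x .
\]
So \eqref{eq:F} gives
\[
\log\Ex e^{\theta T/\sigma}=-\tfrac12\theta^2+(z_1+\theta)(z_2+\theta)-z_1z_2+o(1)
=\theta(z_1+z_2)+\tfrac12\theta^2+o(1).
\]
The characteristic function of $T$ is bounded by \eqref{eq:char}. Lemma~\ref{lem:llt} therefore gives
\[
\Prob(T=0)\sim\frac{e^{-(z_1+z_2)^2/2}}{\sigma\sqrt{2\pi}} .
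\]
Since $[y^m]F(y)=x^{-m}F(x)\,\Prob(T=0)$, we obtain
\begin{equation}\label{eq:local}
Q^\pm_{\mathbf a}\sim\frac{\Omega\,x^4}{(2\pi)^{5/2}\sigma}\,e^{-(z_1^2+z_2^2)/2}.
\end{equation}

It remains to sum over $\mathbf a$. By (G2), each cut point is within $x^{-7/8}$ of its side of the box. So Lemma~\ref{lem:central} bounds $K^2Q_m$ from above by $o(\Omega x^{10})$ plus the sum of $Q^+_{\mathbf a}$ over central $\mathbf a$ with $|a_1-a_2|,|b_1-b_2|\le K+x^{-7/8}$. Conversely, the sets $\mathcal G^-_{\mathbf a}$ with $|a_1-a_2|,|b_1-b_2|<K-x^{-7/8}$ yield distinct marked polygons. The corresponding sum of $Q^-_{\mathbf a}$ is thus a lower bound.

In both sums there are $(1+o(1))K^2$ vectors $\mathbf a$ for each pair $(\bar w,\bar h)$. The points $(z_1,z_2)$ form a grid of mesh $x$. By \eqref{eq:dom}, \eqref{eq:local} and dominated convergence,
\[
Q_m\sim\frac{\Omega\,x^4}{(2\pi)^{5/2}\sigma}\cdot\frac{2\pi}{x^2}=\frac{\Omega\,x^3}{2(2\pi)^{3/2}L}.\qedhere
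\]
\end{proof}

\subsection{Limit distribution of area}

\begin{proof}[Proof of Theorem \ref{th:area}]
Mark the random object uniformly. By the preceding proof, with probability tending to one it is counted in the lower bound and has only small clusters. Moreover, $(z_1,z_2)$ converges in distribution to $(N_1,N_2)$. We have $2R(x)=\ell+o(1/x)$, while $w-\bar w$ and $h-\bar h$ are $O(x^{-7/8})$. This proves the statements about $w$, $h$ and the holes. The shape follows from (G1) and (G4).

Fix $\mathbf a$ with $z_1,z_2$ bounded, and return to the measure used to define $T$. The part of the exponent in \eqref{eq:Feps} which depends on $p$ is $p\bar w\bar h+(4r^2-W)/p$. By Lemma~\ref{lem:W}, $4r^2-W=O(1)$. Put
\[
A^*=\bar w\bar h-\frac{4r^2-W}{p(x)^2},
\]
with $r$ and $W$ taken at $y=x$. Taking $\epsilon=\pm x^3$ in \eqref{eq:Feps} gives $\Ex e^{\pm x^3(A-A^*)}=O(1)$. So $x^3(A-A^*)$ is tight. By \eqref{eq:N} and the estimate for $\Prob(T=0)$, conditioning on $T=0$ multiplies the probability of each polygon by at most a constant. Tightness therefore persists. Finally,
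\[
A^*=\frac{W}{p(x)^2}+\frac{2R(x)}x(z_1+z_2)+\frac{z_1z_2}{x^2}
=\frac{\Phi(x)}{p(x)}+\frac L{x^3}\big(z_1+z_2+o(1)\big).
\]
The small holes have total area at most $m=o(x^{-3})$, so $X_m=A+o(x^{-3})$.
\end{proof}

\section{Conclusion}

We have found the asymptotic number of polyominoes of given perimeter, and of self-avoiding polygons with arbitrarily many punctures, together with their area law and shape. The two models differ only in whether a unit hole may touch another hole, or the boundary, at a vertex. This changes the count by a factor $\exp((\frac12+o(1))\log^2m)$.

The local weights can be checked against an exact result. For an Ising interface, unit squares sharing an edge with the contour are excluded on both sides. With $\zeta$ corners, our calculation then gives the factor
\[
\exp\big(-t^4(2n+\zeta)-2t^4(n-\zeta/2)\big)=e^{-4t^4n}.
\]
The corners cancel, and $E$ is replaced by $t^{-1}(1+3t^2+4t^4+\cdots)$. This agrees with the value $(1+t^2)^2/(t(1-t^2))$ for the exact Ising equilibrium shape \cite{RW}.

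We have not given a rate of convergence. The ratio between the size of a corner and the size of a side is only of order $1/\log m$, so the formulas should not be expected to be accurate for the perimeters reached by exact enumeration. Theorem~\ref{th:phase} shows that the phase boundary falls to zero at $q=1$ as a square root. The nature of the singularity along that boundary for fixed $q<1$ remains open, as does the Airy law for lattice polygons without punctures.

\section*{Appendix}

The first lemma is a standard form of the local limit theorem. The uniform versions used above follow by passing to subsequences.

\begin{lem}\label{lem:llt}
Consider a sequence of integer-valued random variables $T$ and numbers $\rho\to\infty$. Suppose that $\Ex e^{\theta T/\rho}\to e^{\mu\theta+\theta^2/2}$ for all real $\theta$, and that $|\Ex e^{i\varphi T}|\le e^{-c\rho^2\varphi^2}+o(1/\rho)$ uniformly for $|\varphi|\le\pi$. Then $\rho\,\Prob(T=0)\to e^{-\mu^2/2}/\sqrt{2\pi}$.
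\end{lem}

\begin{proof}
The first hypothesis implies that $T/\rho$ converges in distribution to a normal variable with mean $\mu$ and variance one. Hence the characteristic functions converge, uniformly on compact sets. In
\[
\rho\,\Prob(T=0)=\frac1{2\pi}\int_{-\pi\rho}^{\pi\rho}\Ex e^{i\theta T/\rho}\,d\theta ,
\]
the second hypothesis controls the tails.
\end{proof}

\begin{lem}\label{lem:W}
For $E=(1+3y)/\sqrt y$ and $y\to0$,
\[
W=V+(4M+8)y+(6-6M)y^2+O(My^3).
\]
Consequently \eqref{eq:WPhi} holds.
\end{lem}

\begin{proof}
Let $\Lambda=\log E$, and let $\mathbf K(k)$ be the complete elliptic integral of the first kind. Differentiating the area, substituting $u=2\cosh X$ and using Landen's transformation gives
\[
\frac{dW}{dE}=4\int_2^{E-2}\frac{du}{\sqrt{(u^2-4)((E-u)^2-4)}}
=\frac{16}{E+4}\,\mathbf K\Big(\frac{E-4}{E+4}\Big)=\frac8E\,\mathbf K\Big(\sqrt{1-16/E^2}\Big).
\]
By \cite[Eq.~19.12.1]{DLMF}, the last value of $\mathbf K$ is
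\[
\Lambda+4(\Lambda-1)E^{-2}+36\big(\Lambda-\tfrac76\big)E^{-4}+O(\Lambda E^{-6}).
\]
The region defining $W$ lies between the regions $e^{|X|}+e^{|Y|}\le E-2$ and $e^{|X|}+e^{|Y|}\le E$. Since $-\int_0^\infty\log(1-e^{-u})\,du=\pi^2/6$, both have area $4\Lambda^2-2\pi^2/3+o(1)$. This fixes the constant of integration, and
\[
W=4\Lambda^2-\frac{2\pi^2}3-\frac{16\Lambda-8}{E^2}-\frac{72\Lambda-66}{E^4}+O(\Lambda E^{-6}).
\]
Now insert $2\Lambda=M+6y-9y^2+O(y^3)$ and $E^{-2}=y-6y^2+O(y^3)$. For \eqref{eq:WPhi}, multiply by $1/p(y)=y^{-2}\big(1-2y+(\frac32-2\kappa)y^2+O(y^3)\big)$.
\end{proof}

\end{document}
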